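# Sums of squares miss Sidorenko's exponent by a polynomial factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blekherman, Raymond, Singh and Thomas gave a criterion, based on trivial squares, for a graph density inequality to have no sum of squares proof. We prove a more general criterion that also excludes all sum of squares denominators, with no hypothesis on vertex degrees. We then show that the method can fail by a polynomial factor in the exponent. There are graphs $H$ with $m$ edges for which $t(H;G)\ge t(K_2;G)^m$ is true, but rational sums of squares prove $t(H;G)\ge t(K_2;G)^c$ only when $c=\Omega(m^{3/2}/\log m)$. The exponents excluded by earlier work were all below $m+\frac12$. We also determine the best provable exponent for every odd path, and we settle the relations between sums of squares, rational sums of squares and sos-testable inequalities.

## 1. Introduction

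### 1.1 Setting

We use the gluing algebra of [1]. Graphs are finite and simple, $e(G)$ is the number of edges of $G$, and $P_k$ is the path with $k$ edges. We write $t(H;G)$ for the homomorphism density of $H$ in $G$.

A *partially labeled graph* has distinct labels from $\mathbb N$ on some of its vertices. Let $\mathcal A$ be the real vector space spanned by these graphs, where graphs differing only in isolated vertices are identified. The product $AB$ glues equally labeled vertices and keeps one copy of each doubled edge. The linear map $[[\cdot]]$ erases all labels.

The unlabeled graphs span a polynomial ring $R$. Its variables are the connected graphs with at least one edge, and its monomials are graphs. An element $f=\sum\lambda_iF_i$ of $R$ represents the inequality $\sum\lambda_i t(F_i;G)\ge0$ for all $G$. For $f\neq0$, let $f_{\min}$ be the sum of the terms of $f$ with the fewest edges. We call $f$ *homogeneous* if $f=f_{\min}$.

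There are three notions of proof by sums of squares.

* $f$ is *sos* if $f=\sum_i[[a_i^2]]$ with $a_i\in\mathcal A$. This is equivalent to being a sum of squares in Razborov's flag algebras [1, §3].
* $f$ is *rational sos* if $gf=h$ with $g,h$ sos and $g\ne0$ [4].
* $f$ is *sos-testable* [2] if there is a $d$ such that $\chi(f)\ge0$ for every algebra homomorphism $\chi:R\to\mathbb R$ that is nonnegative on all squares $[[a^2]]$ in which the graphs of $a$ have at most $d$ edges.

Each property implies the next; the second implication is proved in [2].

A graph $F$ is a *trivial square* if $F=[[A^2]]$ forces the partially labeled graph $A$ to be fully labeled. Odd paths are trivial squares [1]. So are complete graphs, since the two copies of an unlabeled vertex are never adjacent.

### 1.2 Previous results

Hatami and Norine [4] deduced from their undecidability theorem that some valid inequalities are not rational sos. For specific inequalities, the strongest results I know are the following two.

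**[1, Theorem 1.2].** *If $f_{\min}$ has a negative coefficient, and every graph with a positive coefficient in $f_{\min}$ is a trivial square, then $f$ is not sos.*

**[2].** *Let $H\neq F$ both have $m$ edges. Suppose that $H$ is a trivial square with all degrees in $\{p,p+1\}$, and that $F$ has maximum degree at most $p+1$. Then $H-F$ is not sos-testable, and neither is $H^k-F^{k+1}$ for $k\ge2m+1$.*

For Sidorenko's inequality $H\ge K_2^m$, the exponents excluded by the second result are at most $m+\frac{m}{2m+1}$. The authors of [2] leave open whether rational sos is a larger class than sos, and they expect the sos-testable class to be significantly larger than both. Garg, Raymond and Redlich [3] determined which bipartite graphs with at most seven edges have an sos proof of Sidorenko's inequality.

A counterexample to Sidorenko's conjecture has recently been announced [10]. Our concern is with true inequalities that sums of squares cannot prove, and we do not use that work.

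### 1.3 New results

Call $f\in R$ *copositive* if it is nonnegative whenever its variables are given arbitrary nonnegative real values. Let $\mathcal P$ be the set of finite sums $\sum G_iq_i^2$, where the $G_i$ are graphs and $q_i\in R$. Elements of $\mathcal P$ are copositive.

**Theorem A.** *Let $0\neq f\in R$. Suppose that every component of every graph with a positive coefficient in $f_{\min}$ is a trivial square.*

1. *If $f$ is rational sos, then $f_{\min}$ is copositive.*
2. *If $f$ is sos, then $f_{\min}\in\mathcal P$.*

*If $f$ is homogeneous, both converses hold.*

**Corollary B.**

1. *Under the hypotheses of [1, Theorem 1.2], $f$ is neither rational sos nor sos-testable. In particular, this holds for $H-F$ whenever $H$ is a trivial square, $F\ne H$ and $e(F)=e(H)$.*
2. *The element $P_3^2K_3+P_3K_3^2+K_2^9-3P_3K_3K_2^3$ is rational sos but not sos.*

To measure how badly the method fails, define the *sos exponent*

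$$\sigma(H)=\inf\{\,b/a:\ a,b\in\mathbb N,\ \ \lambda H^a-K_2^b\text{ is rational sos for some }\lambda\in\mathbb R\,\},$$

with $\inf\emptyset=\infty$. This allows denominators, roots and arbitrary constant factors. Below, "with high probability" means with probability tending to 1 as $n\to\infty$.

**Theorem C.**

1. *There is a constant $c>0$ with the following property. For every large $m$, some connected bipartite graph $H$ with $m$ edges satisfies $t(H;G)\ge t(K_2;G)^m$ for all $G$, while*
$$\sigma(H)\ge c\,\frac{m^{3/2}}{\log m}.$$
2. *Let $H$ contain each edge of $K_{n,n}$ independently with probability $p\ge 16\ln n/n$. With high probability, $\sigma(H)\ge n^2\sqrt p/600$.*
3. *Fix $d\ge3$ and $\varepsilon>0$. Let $H$ be the union of $d$ independent uniform perfect matchings of $K_{n,n}$. With high probability, $\sigma(H)\ge n^{1+\frac{d-2}{2d-2}-\varepsilon}$.*

Thus there are bipartite graphs of maximum degree 3 on $2n$ vertices with $\sigma(H)\ge n^{5/4-o(1)}$, although $H\ge K_2^{4n}$ is true by [5].

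**Theorem D.** *For odd $k\ge3$ we have $\sigma(P_k)=k+1$. Moreover, $P_k^a-K_2^b$ is rational sos if and only if $b\ge(k+1)a$.*

The true exponent is $k$, by the Blakley–Roy inequality. So sums of squares prove nothing better than $P_k\ge P_{k+1}\ge K_2^{k+1}$.

**Theorem E.** *An element of $R$ is sos-testable if and only if it is rational sos.*

Hence all our negative results on rational sos also apply to sos-testability, and

$$\text{sos}\ \subsetneq\ \text{rational sos}\ =\ \text{sos-testable}.$$

Section 2 reduces the problems to linear inequalities between additive graph parameters. It is a self-contained variant of the leading-term argument of [1] and the tropicalization of [2]. The main new ingredients are two such parameters. One detects the spectral radius (Section 4). The other measures the distance to graphs that fold onto an edge through graphs of small degree (Section 5).

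## 2. Reflections and initial forms

Let $\mathbb V$ be the real vector space whose basis is the set of variables of $R$. For a graph $G$, let $\langle G\rangle\in\mathbb V$ be the sum of its components, ignoring isolated vertices. A linear functional $L$ on $\mathbb V$ is the same thing as a graph parameter that is additive over disjoint unions and vanishes on $K_1$. We write $L(G)$ for $L(\langle G\rangle)$.

A *separation* of $G$ is a partition $(X,S,Y)$ of $V(G)$, with empty parts allowed, such that no edge joins $X$ to $Y$. Let $G^X$ consist of two copies of $G[S\cup X]$ glued along $G[S]$, and define $G^Y$ likewise. The natural maps $G^X\to G$ and $G^Y\to G$ are homomorphisms. We will repeatedly use the following observation.

> $(*)$ Every vertex and every edge of $G$ has exactly two preimages in $G^X\sqcup G^Y$.

A *reflection vector* is a vector $\langle G^X\rangle+\langle G^Y\rangle-2\langle G\rangle$. A *deletion vector* is a vector $\langle G-uv\rangle-\langle G\rangle$ with $uv\in E(G)$. Each such vector is a sum of vectors of the same kind arising from connected graphs $G$.

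Let $\mathcal K$ be the cone of finite nonnegative combinations of reflection vectors. Let $\mathcal K^+$ be the cone generated by both kinds of vector. The functional $e$ equals $0$ on reflection vectors and $-1$ on deletion vectors. Hence

$$e\le0\ \text{ on }\mathcal K^+,\qquad \mathcal K=\{z\in\mathcal K^+:e(z)=0\}.\tag{1}$$

Call a partially labeled graph *anchored* if each of its components contains a label. The empty graph is anchored. Put

$$z(A,B)=\langle[[A^2]]\rangle+\langle[[B^2]]\rangle-2\langle[[AB]]\rangle.$$

**Lemma 1.** *Let $A\ne B$ be anchored. Then $z(A,B)\in\mathcal K^+$, and some functional that is nonnegative on $\mathcal K^+$ is positive on $z(A,B)$.*

*Proof.* Add isolated labeled vertices so that $A$ and $B$ have the same label set $S$. Let $X,Y$ be their sets of unlabeled vertices, and let $E_A,E_B$ be their sets of edges inside $S$. Then $(X,S,Y)$ is a separation of $G=AB$. The graph $A^2$ is $G^X$ with $E_B\setminus E_A$ deleted, and similarly for $B^2$. So $z(A,B)$ is a reflection vector plus $|E_A\triangle E_B|$ deletion vectors. If $E_A\ne E_B$, the functional $-e$ works. Assume now that $E_A=E_B$.

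Let $W$ consist of a finite set $\Omega$, vertex weights $\mu_i>0$ with sum 1, and symmetric weights $w_{ij}\in(0,1]$ for all $i,j\in\Omega$. Put

$$t(F;W)=\sum_{\phi:V(F)\to\Omega}\ \prod_{v}\mu_{\phi(v)}\prod_{uv\in E(F)}w_{\phi(u)\phi(v)},\qquad L_W(F)=\log t(F;W).$$

Then $L_W$ is a functional on $\mathbb V$, and it is nonnegative on deletion vectors.

Consider a separation $(X,S,Y)$ of any graph $G$, and a map $\xi:S\to\Omega$. Let $\nu(\xi)>0$ be the product of the weights of the vertices and edges of $G[S]$. Let $\alpha(\xi)$ be the sum, over all extensions of $\xi$ to $X$, of the product of the weights of the vertices of $X$ and the edges meeting $X$. Define $\beta(\xi)$ in the same way for $Y$. Then

$$t(G;W)=\sum_\xi\nu\alpha\beta,\qquad t(G^X;W)=\sum_\xi\nu\alpha^2,\qquad t(G^Y;W)=\sum_\xi\nu\beta^2.$$

By Cauchy–Schwarz, $L_W$ is nonnegative on the reflection vector, with equality only if $\alpha$ and $\beta$ are proportional. In particular $L_W\ge0$ on $\mathcal K^+$.

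Suppose that $L_W(z(A,B))=0$ for every $W$. Then

$$\alpha(\xi)\beta(\xi')=\beta(\xi)\alpha(\xi')$$

for all $W,\xi,\xi'$. Both sides are homogeneous of the same degree in $\mu$, so this is a polynomial identity in $\mu$ and $w$.

We finish with a standard argument of Lovász (cf. [9, Chapter 5]). Let $J$ be the disjoint union of $A$ and $B$. Take $\Omega=V(J)$, let $w$ be the adjacency matrix of $J$, and let $\xi,\xi'$ be the inclusions of $S$ into $A$ and into $B$. The left side of the identity contains the monomial $\prod_{v\in X\cup Y}\mu_v$, so the right side does too. Since $E_A=E_B$, this gives an endomorphism of $J$ that exchanges the two copies of $S$, preserving labels, and permutes $X\cup Y$.

A bijective endomorphism of a finite graph is an automorphism. Since $A$ and $B$ are anchored, this automorphism maps $A$ onto $B$. Thus $A=B$, a contradiction. ∎

For a functional $L$ and $0\ne f\in R$, let $\deg_Lf$ be the largest value of $L$ on a graph occurring in $f$. Let $\operatorname{in}_Lf$ be the sum of the terms attaining this value. Since $R$ is a domain, $\operatorname{in}_L(fg)=\operatorname{in}_Lf\cdot\operatorname{in}_Lg$.

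**Lemma 2.** *A sum $\sum[[a_i^2]]$ is nonzero if some $a_i\neq0$. If $f\ne0$ is rational sos, then there is a finite set $Z\subset\mathcal K^+$ such that:*

1. *some functional $L_0$ is positive on all of $Z$;*
2. *for every functional $L$ that is positive on $Z$, the polynomial $\operatorname{in}_Lf$ is copositive, and it lies in $\mathcal P$ if $f$ is sos.*

*Proof.* Let $h=\sum_i[[a_i^2]]$ with some $a_i\ne0$. Factoring out unlabeled components, write $a_i=\sum_jq_{ij}A_{ij}$, where $0\ne q_{ij}\in R$ and, for each $i$, the $A_{ij}$ are distinct anchored graphs. Then

$$h=\sum_{i,j,k}q_{ij}q_{ik}[[A_{ij}A_{ik}]].$$

Let $Z_h$ be the set of vectors $z(A_{ij},A_{ik})$ with $j\ne k$. Summing the functionals given by Lemma 1 produces a functional that is positive on any prescribed finite set of such vectors.

Let $L$ be positive on $Z_h$, and let $\delta$ be the largest $L$-degree of a diagonal summand $q_{ij}^2[[A_{ij}^2]]$. A summand with $j\ne k$ has degree strictly below the average of the degrees of the two corresponding diagonal summands, and hence below $\delta$. So the part of $h$ of degree $\delta$ is a nonempty sum of polynomials $(\operatorname{in}_Lq_{ij})^2[[A_{ij}^2]]$. These are nonzero and copositive, so their sum is nonzero. Thus $h\ne0$ and $\operatorname{in}_Lh\in\mathcal P$.

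If $f$ is sos, take $Z=Z_f$. Otherwise write $gf=h$ with $g,h$ nonzero and sos, and take $Z=Z_g\cup Z_h$. For $L$ positive on $Z$ we have $\operatorname{in}_Lg\cdot\operatorname{in}_Lf=\operatorname{in}_Lh$. The right side is copositive, and $\operatorname{in}_Lg$ is positive on a dense subset of the nonnegative orthant. Hence $\operatorname{in}_Lf$ is copositive. ∎

A *cost function* is a functional $\ell$ with $\ell\le0$ on $\mathcal K^+$. Explicitly, $\ell$ is additive, vanishes on $K_1$, does not increase when an edge is deleted, and satisfies

$$\ell(G^X)+\ell(G^Y)\le2\ell(G)\tag{2}$$

for every separation.

**Lemma 3.** *If $\ell$ is a cost function and $\lambda H^a-K_2^b$ is rational sos, then $a\,\ell(H)\le b\,\ell(K_2)$.*

*Proof.* Suppose not. Then $f=\lambda H^a-K_2^b$ is nonzero. Take $Z$ and $L_0$ from Lemma 2. For small $\varepsilon>0$, the functional $L=-\ell+\varepsilon L_0$ is positive on $Z$ and satisfies $L(K_2^b)>L(H^a)$. So $\operatorname{in}_Lf=-K_2^b$, which is not copositive. ∎

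## 3. Constructing certificates

Every graph is sos, being the square of a fully labeled copy of itself. A product of sos elements is sos, since the factors can be written with disjoint label sets. In particular, every element of $\mathcal P$ is sos.

**Lemma 4.** *For any partially labeled graphs $A_1,\dots,A_r$, the determinant of the matrix $([[A_iA_j]])_{i,j}$ is sos.*

*Proof.* This is Andréief's identity. Take $r$ disjoint copies of the set of labels in use. Let $A_i^{(s)}$ be $A_i$ with its labels moved to the $s$-th copy, and put $a=\det(A_i^{(s)})_{i,s}$. Then

$$[[a^2]]=\sum_{\pi,\pi'\in S_r}\operatorname{sgn}(\pi)\operatorname{sgn}(\pi')\prod_{s=1}^r[[A_{\pi(s)}A_{\pi'(s)}]]=r!\,\det([[A_iA_j]]).\qquad∎$$

**Lemma 5.** *If $\langle H\rangle-\langle F\rangle$ is a sum of reflection and deletion vectors, then $H-F$ is rational sos.*

*Proof.* The binomial $G^XG^Y-G^2$ is sos by Lemma 4 with $r=2$. The binomial $(G-uv)-G$ equals $[[(A-B)^2]]$, where $B$ is a fully labeled copy of $G$ and $A=B-uv$.

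If $M,N,M',N'$ are graphs such that $M-N$ and $M'-N'$ are sos, then so is

$$MM'-NN'=(M-N)M'+N(M'-N').$$

Hence there are graphs $M,N$ such that $M-N$ is sos and $\langle M\rangle-\langle N\rangle=\langle H\rangle-\langle F\rangle$. Then $N(H-F)=F(M-N)$ is sos. ∎

We use the Krivine–Stengle Positivstellensatz [8, §4.4] in the following form. If a real polynomial $f$ is nonnegative on $\{g_1\ge0,\dots,g_s\ge0\}$, then $gf=f^{2k}+h$ for some $k\ge0$, where $g$ and $h$ are sums of products of squares and of the $g_i$.

If the $g_i\in R$ are sos, then so are $g$ and $h$. If also $f\ne0$, then $f^{2k}+h\ne0$ by Lemma 2, and so $g\ne0$. This gives:

> $(**)$ If $f\in R$ is nonnegative on a set $\{g_1\ge0,\dots,g_s\ge0\}$ with all $g_i$ sos, then $f$ is rational sos.

**Proof of Theorem E.** Rational sos implies sos-testable by [2]. Conversely, let $f$ be sos-testable with parameter $d$. Let $\mathbf M$ be the finite matrix $([[AB]])$, indexed by the partially labeled graphs with at most $d$ edges and labels in $\{1,\dots,2d\}$.

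We first check that if $\chi(\mathbf M)$ is positive semidefinite, then $\chi([[a^2]])\ge0$ for every $a$ whose graphs have at most $d$ edges, however many labels $a$ uses. We use the Hoeffding decomposition. Let $E_i$ be the linear map that erases label $i$. These maps are commuting idempotents, and $[[(E_ia)b]]=[[a(E_ib)]]$. For a subset $I$ of the label set $U$ of $a$, put

$$a_I=\prod_{i\in I}(1-E_i)\prod_{i\in U\setminus I}E_i\,a.$$

Then $a=\sum_Ia_I$, and $[[a_Ia_{I'}]]=0$ for $I\ne I'$. So $[[a^2]]=\sum_I[[a_I^2]]$. Each $a_I$ uses only labels in $I$. It vanishes if $|I|>2d$, because every graph of $a$ then misses a label of $I$. Renaming the labels in each remaining $a_I$ shows that $\chi([[a_I^2]])\ge0$.

Thus $f$ is nonnegative wherever all principal minors of $\mathbf M$ are nonnegative. These minors are sos by Lemma 4, so $(**)$ applies. ∎

## 4. Trivial squares

Let $\rho(G)$ be the largest adjacency eigenvalue of $G$. By the Perron–Frobenius theorem, $\rho(C)<\rho(G)$ whenever $C$ is a proper subgraph of a connected graph $G$.

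For $\theta\ge0$ and $x\in[0,\infty)^{V(G)}$, define

$$Q_{\theta,G}(x)=2\sum_{uv\in E(G)}x_ux_v-\sum_{v\in V(G)}(\theta x_v^2+x_v^4),\qquad \Lambda_\theta(G)=\max_xQ_{\theta,G}(x).$$

The quartic term ensures that the maximum exists. The parameter $\Lambda_\theta$ is additive and vanishes on $K_1$. It has three further properties.

**(i)** *If $\rho(G)\le\theta$, then $\Lambda_\theta(G)=0$ and the only maximizer is $x=0$.* Indeed, $Q_{\theta,G}(x)\le-\sum x_v^4$.

**(ii)** *If $G$ is connected and $\rho(G)>\theta$, then $\Lambda_\theta(G)>0$ and every maximizer is strictly positive.* A small multiple of the Perron vector gives a positive value. If a nonzero $x$ has a zero coordinate, then some vertex $v$ with $x_v=0$ has a neighbor with a positive coordinate. The partial derivative at $v$ is then positive, so $x$ is not a maximizer.

**(iii)** *$\Lambda_\theta$ is nonnegative on every reflection vector. If it vanishes on $\langle G^X\rangle+\langle G^Y\rangle-2\langle G\rangle$, then every maximizer for $G$ pulls back to maximizers for $G^X$ and $G^Y$.* Indeed, by $(*)$ the pullbacks $x^X,x^Y$ of $x$ satisfy

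$$Q_{\theta,G^X}(x^X)+Q_{\theta,G^Y}(x^Y)=2Q_{\theta,G}(x).$$

**Proposition 6.** *Every nonzero $z\in\mathcal K$ has a positive coordinate at a connected graph that is not a trivial square.*

*Proof.* Let $\theta\ge1$ be the largest value of $\rho$ on the support of $z$. Choose $\theta'\in[0,\theta)$ at least as large as every other value of $\rho$ on the support. By (i) and (iii),

$$0\le\Lambda_{\theta'}(z)=\sum_{\rho(C)=\theta}z_C\,\Lambda_{\theta'}(C).$$

By (ii), each $\Lambda_{\theta'}(C)$ in this sum is positive. Hence there is a connected graph $C$ with $\rho(C)=\theta$ and $z_C>0$. We show that $C$ is not a trivial square.

Write $z$ as a positive combination of reflection vectors of connected graphs. By (i), $\Lambda_\theta(z)=0$. By (iii), $\Lambda_\theta$ therefore vanishes on each of these vectors. One of them has a positive coordinate at $C$. Say it comes from the separation $(X,S,Y)$ of the connected graph $G$, with $C$ a component of $G^X$. Since this vector is nonzero, $\emptyset\ne S\ne V(G)$.

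Every vertex of $X$ has a path to $S$ in $G[S\cup X]$, so $C$ meets $S$. Hence $C$ is invariant under the involution of $G^X$ that exchanges the two copies of $X$. It follows that $C=[[A^2]]$, where $A$ is the part of $C$ in one copy of $G[S\cup X]$, with its vertices in $S$ labeled.

Suppose that $C$ is a trivial square. Then $V(C)\subseteq S$. So $C$ is a proper subgraph of $G$, and $\rho(G)>\theta$. By (ii), a maximizer $x$ for $G$ is strictly positive. By (iii), its pullback is a maximizer for $G^X$. Its restriction to the component $C$ is then a strictly positive maximizer for $C$, contradicting (i). ∎

**Proof of Theorem A.** Let $f$ be rational sos, and take $Z$ and $L_0$ from Lemma 2. Put $Z_0=\{z\in Z:e(z)=0\}$. By (1), $Z_0\subset\mathcal K$. Let $\mathcal N$ be the set of components of graphs in $f_{\min}$ that are not trivial squares, regarded as basis vectors of $\mathbb V$. Let $\Pi:\mathbb V\to\mathbb V$ set the coordinates of all trivial squares to zero.

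We claim that $0$ is not in the convex hull of $\Pi(Z_0\cup\mathcal N)$. Suppose $\Pi(z+y)=0$, where $z$ and $y$ are nonnegative combinations of $Z_0$ and $\mathcal N$ respectively. All coordinates of $y$ are nonnegative, so Proposition 6 forces $z=0$. Then $y=\Pi(y)=0$. Since $L_0$ is positive on $Z_0$, all coefficients in both combinations vanish. This proves the claim.

By separation in a finite-dimensional space, there is a functional $L_1$ that vanishes on all connected trivial squares and is positive on $Z_0\cup\mathcal N$. Put $L=L_1-\kappa e$ with $\kappa$ large. By (1), $L$ is positive on $Z$. Also

$$\operatorname{in}_Lf=\operatorname{in}_{L_1}f_{\min}.$$

By Lemma 2 this polynomial is copositive, and it lies in $\mathcal P$ if $f$ is sos.

By hypothesis, $L_1$ vanishes on every graph with a positive coefficient in $f_{\min}$. If $\mathcal N\neq\emptyset$, then $\deg_{L_1}f_{\min}>0$. All coefficients of $\operatorname{in}_{L_1}f_{\min}$ would then be negative, contradicting copositivity. So $\mathcal N=\emptyset$ and $\operatorname{in}_{L_1}f_{\min}=f_{\min}$. This proves parts 1 and 2.

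For the converses, elements of $\mathcal P$ are sos. Copositive elements are rational sos by $(**)$, because each variable is sos. ∎

**Proof of Corollary B.** (1) The components of a trivial square are pairwise non-isomorphic trivial squares. Otherwise, write one component, or a pair of isomorphic components, as a nontrivial square, and label all other vertices.

So Theorem A applies, and the vectors $\langle H\rangle$ of the positive terms of $f_{\min}$ are $0/1$ vectors. Their convex hull contains no other integer point. Hence, if $F$ has a negative coefficient in $f_{\min}$, some functional $L$ satisfies $L(F)>L(H)$ for all these $H$. Substituting $s^{L(C)}$ for each variable $C$ makes $f_{\min}$ negative for large $s$. By Theorem A, $f$ is not rational sos. By Theorem E, it is not sos-testable.

(2) The element is homogeneous, and its variables $K_2,K_3,P_3$ are trivial squares. It is copositive by the AM–GM inequality, and hence rational sos. If it were sos, it would lie in $\mathcal P$. Substitute $x^2$ for $P_3$, $y^2$ for $K_3$, and $1$ for all other variables. This would express the Motzkin polynomial $x^4y^2+x^2y^4+1-3x^2y^2$ as a sum of squares of polynomials, which is impossible [8, §6.3]. ∎

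## 5. The polynomial gap

### 5.1 A cost function

Fix an integer $D\ge1$. Call a graph $G$ *$D$-foldable* if there is a sequence of homomorphisms

$$G=G_0\to G_1\to\dots\to G_r=K_2$$

in which every map is at most two-to-one on vertices and every $G_j$ has maximum degree at most $D$. The maps need not be surjective. This notion is a relative of sparse twin-width [7].

A subgraph of a $D$-foldable graph is $D$-foldable: prepend the inclusion. A disjoint union of two $D$-foldable graphs is also $D$-foldable: pad the two sequences with identity maps, run them in parallel, and finish with $K_2\sqcup K_2\to K_2$.

For $M\subseteq V(G)$, define

$$\operatorname{cost}(G,M)=D|M|+\sum_{v\notin M}\deg_G(v),$$

and put

$$\ell_D(G)=\min\{\operatorname{cost}(G,M):\ G-M\text{ is $D$-foldable}\}.$$

The choice $M=V(G)$ is always allowed.

**Proposition 7.** *$\ell_D$ is a cost function, and $\ell_D(K_2)\le2$.*

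*Proof.* The closure properties above show that $\ell_D$ is additive and does not increase when an edge is deleted. Taking $M=\emptyset$ gives $\ell_D(K_1)=0$ and $\ell_D(K_2)\le2$.

It remains to prove (2). Let $M$ attain $\ell_D(G)$, and let $M^X,M^Y$ be its preimages in $G^X,G^Y$. By $(*)$, each vertex $v$ of $G$ has two preimages, and their degrees sum to $2\deg_G(v)$. Hence

$$\operatorname{cost}(G^X,M^X)+\operatorname{cost}(G^Y,M^Y)=2\operatorname{cost}(G,M)=2\ell_D(G).$$

Let $M'$ be obtained from $M^X$ by adding every vertex of degree greater than $D$ in $G^X$. This does not increase the cost. The graph $G^X-M'$ has maximum degree at most $D$, and it has an at most two-to-one homomorphism to the $D$-foldable graph $G-M$. So it is $D$-foldable, and $\ell_D(G^X)\le\operatorname{cost}(G^X,M^X)$. The same holds for $Y$, and (2) follows. ∎

Let $r_D(H)$ be the least number of vertices whose deletion makes $H$ $D$-foldable. Clearly $\ell_D(H)\ge D\,r_D(H)$, and $r_D$ does not decrease on passing to a supergraph. Lemma 3 gives the following bound.

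**Corollary 8.** *For every $D\ge1$ and every graph $H'$ containing $H$ as a subgraph,*

$$\sigma(H')\ge\tfrac12D\,r_D(H).$$

### 5.2 There are few foldable graphs

The counting below follows the lower bounds for the twin-width of random graphs in [6, 7]. In particular, Lemma 9 is an analogue of the balanced partition lemma of [7]. We need estimates that survive the deletion of linearly many vertices, so we give full proofs.

**Lemma 9.** *Let $G$ be $D$-foldable with $N$ vertices, and let $T\ge1$ be an integer. Then $V(G)$ has an ordered partition into at most $N/T+2$ independent sets, each of size at most $2T$, such that each part has neighbors in at most $D$ later parts.*

*Proof.* Let $\phi_j:G\to G_j$ be the composite map. We create parts in stages $j=0,\dots,r$, and order them by creation.

At stage $j$, consider the fibers of $\phi_j$ restricted to the vertices not yet assigned to a part. Each such set with at least $T$ elements becomes a new part. At stage $r$, the remaining nonempty restricted fibers also become parts; there are at most two of these. So there are at most $N/T+2$ parts.

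At stage 0 the fibers are singletons. After each stage, all restricted fibers have fewer than $T$ elements, so at the next stage they have fewer than $2T$. This bounds the size of each part. Each part lies in a fiber of a homomorphism and is therefore independent.

Finally, consider a part created at stage $j$. Its neighbors lie in at most $D$ fibers of $\phi_j$. The vertices of one such fiber that are still unassigned have the same image at all later stages, so they all end in the same part. ∎

**Lemma 10.** *Let $n,D,T\ge1$ be integers, and put $k=\lfloor2n/T\rfloor+2$. There is a family $\mathcal G$ of pairs $(M,\Gamma)$, with $M\subseteq V(K_{n,n})$ and $\Gamma\subseteq E(K_{n,n})$, such that:*

1. *$|\mathcal G|\le(k+1)^{2n}\min\{2^{k^2/2},\,(k+1)^{kD}\}$;*
2. *$|\Gamma|\le4DTn$ for every $(M,\Gamma)\in\mathcal G$;*
3. *if $H$ is a spanning subgraph of $K_{n,n}$ and $H-M$ is $D$-foldable, then $E(H-M)\subseteq\Gamma$ for some $\Gamma$ with $(M,\Gamma)\in\mathcal G$.*

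*Proof.* Choose a partition of the $2n$ vertices into possibly empty sets $M,V_1,\dots,V_k$ with $|V_i|\le2T$. Choose a graph $J$ on $\{1,\dots,k\}$ in which every vertex has at most $D$ larger neighbors. Let $\Gamma$ consist of the edges of $K_{n,n}$ that join $V_i$ to $V_j$ for some $ij\in E(J)$. Let $\mathcal G$ be the family of all resulting pairs.

There are at most $(k+1)^{2n}$ partitions and at most $\min\{2^{k^2/2},(k+1)^{kD}\}$ graphs $J$, which gives part 1. Also $|\Gamma|\le\sum_i|V_i|\cdot D\cdot2T\le4DTn$. Part 3 follows from Lemma 9. ∎

### 5.3 Proof of Theorem C

**Part 2.** Apply Lemma 10 with

$$T=\lceil8/\sqrt p\,\rceil\le9/\sqrt p,\qquad D=\lfloor n\sqrt p/144\rfloor.$$

Then $|\Gamma|\le n^2/4$ for every pair in $\mathcal G$. We have $k\le n\sqrt p/4+2$ and $n\sqrt p\to\infty$. So, for large $n$, we have $k+1\le n$ and $k^2/2\le pn^2/16$. Since $2n\ln n\le pn^2/8$,

$$|\mathcal G|\le\exp(3pn^2/16).$$

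Fix $(M,\Gamma)\in\mathcal G$ with $|M|\le n/2$. At least $n^2/2$ edges of $K_{n,n}$ avoid $M$, and at least $n^2/4$ of them lie outside $\Gamma$. Hence

$$\Pr[E(H-M)\subseteq\Gamma]\le\exp(-pn^2/4).$$

By the union bound, $r_D(H)>n/2$ with probability at least $1-\exp(-pn^2/16)$. In that event, for large $n$, Corollary 8 gives

$$\sigma(H')\ge Dn/4\ge n^2\sqrt p/600\qquad\text{for every }H'\supseteq H.\tag{3}$$

**Part 1.** Put $n=\lfloor m/(20\ln m)\rfloor$ and $p=16\ln n/n$. With high probability, the random graph of part 2 satisfies (3), has at most $17n\ln n$ edges, and has no isolated vertex. Fix such a graph.

Add a vertex $w$ joined to all $n$ vertices of one side. The result is connected and bipartite, with at most $17n\ln n+n\le m$ edges. Attach leaves to $w$ until there are exactly $m$ edges, and call the resulting graph $H'$.

Conlon, Fox and Sudakov [5, Theorem 1.2] proved Sidorenko's inequality for every bipartite graph that has a vertex complete to the other part. The vertex $w$ has this property, so $t(H';G)\ge t(K_2;G)^m$ for all $G$. On the other hand, (3) gives

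$$\sigma(H')\ge\frac{n^{3/2}\sqrt{\ln n}}{150}=\Omega\!\left(\frac{m^{3/2}}{\log m}\right).$$

**Part 3.** Fix $0<\gamma<\frac{d-2}{2d-2}$. This means that $2(1-\gamma)<d(1-2\gamma)$, so we can choose $\eta\in(0,\frac12)$ with

$$(2+3\eta)(1-\gamma)<d(1-\eta)(1-2\gamma).\tag{4}$$

Apply Lemma 10 with $T=\lceil n^\gamma\rceil$ and $D=\lfloor\eta n^\gamma\rfloor$. Then $k=O(n^{1-\gamma})$, and $kD\le3\eta n$ for large $n$. Hence

$$|\mathcal G|\le 2^{O(n)}\,n^{(2+3\eta)(1-\gamma)n},\qquad|\Gamma|=O(n^{1+2\gamma}).$$

Fix $(M,\Gamma)\in\mathcal G$ with $|M|\le\eta n$. If $E(H-M)\subseteq\Gamma$, then each of the $d$ matchings has at least $s=\lceil(1-\eta)n\rceil$ edges in $\Gamma$. For one matching, this has probability at most

$$\binom{|\Gamma|}{s}\frac{(n-s)!}{n!}\le\frac{|\Gamma|^s}{(s!)^2}\le2^{O(n)}\,n^{-(1-\eta)(1-2\gamma)n}.$$

The matchings are independent. By (4) and the union bound, $r_D(H)>\eta n$ with high probability. Corollary 8 then gives $\sigma(H)\ge\eta nD/2=\Omega(n^{1+\gamma})$. Since $\gamma$ can be taken arbitrarily close to $\frac{d-2}{2d-2}$, the result follows. ∎

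## 6. Odd paths

**Proof of Theorem D.** Let $\tau(G)$ be the minimum size of a vertex cover of $G$. It is additive and does not increase when an edge is deleted. The preimages of a vertex cover of $G$ are vertex covers of $G^X$ and $G^Y$. By $(*)$, $\tau$ satisfies (2), so it is a cost function.

Define

$$\ell(G)=2\tau(G)-\#\{\text{components of $G$ isomorphic to }K_2\}.$$

We claim that $\ell$ is also a cost function. It suffices to check the reflection and deletion vectors of connected graphs $G$.

* If $G\ne K_2$, then $\ell(G)=2\tau(G)$, while $\ell\le2\tau$ on all graphs. So the required inequalities follow from those for $\tau$.
* If $G=K_2$, the only nonzero vectors are $-\langle K_2\rangle$ and $\langle P_2\rangle-2\langle K_2\rangle$. On these, $\ell$ takes the values $-1$ and $0$.

For odd $k\ge3$ we have $\ell(P_k)=k+1$, while $\ell(K_2)=1$. By Lemma 3, if $\lambda P_k^a-K_2^b$ is rational sos, then $b\ge(k+1)a$.

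For the converse, let $j\ge1$. Separate $P_{2j}$ at the vertex whose distances from the ends are $j+1$ and $j-1$. This gives the reflection vector

$$z_j=\langle P_{2j+2}\rangle+\langle P_{2j-2}\rangle-2\langle P_{2j}\rangle,$$

where $\langle P_0\rangle=0$. With $r=(k+1)/2$, we have

$$\langle P_k\rangle-(k+1)\langle K_2\rangle=\big(\langle P_k\rangle-\langle P_{k+1}\rangle\big)+\sum_{j=1}^{r-1}(r-j)z_j+r\big(\langle P_2\rangle-2\langle K_2\rangle\big).$$

The right side is a sum of deletion and reflection vectors. Multiply by $a$, add $b-(k+1)a$ copies of the deletion vector $-\langle K_2\rangle$, and apply Lemma 5. ∎

## 7. What remains open

The same telescoping applies to the reflection vectors $\langle K_{r,j+1}\rangle+\langle K_{r,j-1}\rangle-2\langle K_{r,j}\rangle$. Used once for each side, it shows that $\langle K_{r,s}\rangle-rs\langle K_2\rangle$ is a sum of reflection vectors. By Lemma 5, $\sigma(H)\le rs$ for every $H\subseteq K_{r,s}$.

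The largest sos exponent of a bipartite graph with $m$ edges therefore lies between $c\,m^{3/2}/\log m$ and $m^2$. We do not determine its order. The graphs in Theorem C are random, and we give no explicit family with a polynomial gap.
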